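\documentclass[letterpaper,12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HOP}{\mathrm{HOP}}

\title{A short solution to the generalized honeymoon Oberwolfach problem
with one round table}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the generalized honeymoon Oberwolfach problem
$\HOP(2^{\langle s\rangle},2m_1,\ldots,2m_t)$, we have $n=s+m_1+\cdots+m_t$
couples, $s$ tables for two, and round tables of sizes $2m_1,\ldots,2m_t$.
Spouses must be neighbours every night, and any other two people must be
neighbours on exactly one night. Akbari proved that the problem with a single
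round table of size $2m$ is solvable precisely when $m\mid 2n(n-1)$.

We give a short, self-contained proof of this theorem. We show that every cycle
decomposition of the uncoloured multigraph $4K_n$ lifts to a seating plan, and we
construct the required decomposition by induction on $n$.
\end{abstract}

\noindent\textbf{Keywords:} honeymoon Oberwolfach problem, complete multigraph,
cycle decomposition, starter cycle.

\section{Introduction}

Ringel's Oberwolfach problem concerns seating a group at given round tables, night
after night, until every two people have been neighbours exactly once. In the
honeymoon version (HOP) of Lepine and \v{S}ajna \cite{LS}, the group consists of
$n$ couples. Spouses sit side by side every night, and the requirement of being
neighbours exactly once applies to all other pairs. The case of equal tables was
settled in \cite{LS}, and all cases with $n\le 20$ in \cite{JS}.

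Akbari \cite{A1} extended the problem by allowing $s$ tables of size $2$ alongside
\emph{round tables} of sizes $2m_1,\ldots,2m_t$, where each $m_i\ge2$ and
$n=s+m_1+\cdots+m_t$. This problem is written
$\HOP(2^{\langle s\rangle},2m_1,\ldots,2m_t)$. The case $t=1$ was solved in
\cite{A2} by a long series of explicit edge-coloured constructions. Our purpose is
to give a simple proof of that result.

\begin{restatable}{theo}{mainresult}\label{thm:main}
For integers $s\ge0$ and $m\ge2$ with $n=s+m$, a solution to
$\HOP(2^{\langle s\rangle},2m)$ exists if and only if $m\mid 2n(n-1)$.
\end{restatable}

Section~\ref{sec:term} fixes notation, Section~\ref{sec:prev} credits the earlier
work, and Section~\ref{sec:plan} outlines the argument. Its two steps occupy
Sections~\ref{sec:lift} and~\ref{sec:dec}, and Theorem~\ref{thm:main} is deduced
in Section~\ref{sec:main}.

\section{Terminology}\label{sec:term}

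We allow parallel edges, and two parallel edges form a $2$-cycle. We write
$\lambda G$ for the graph $G$ with every edge taken $\lambda$ times, and $\oplus$
for edge-disjoint union. A \emph{$(C_{m_1},\ldots,C_{m_t})$-decomposition} of a
graph partitions its edges into subgraphs, each consisting of $t$ vertex-disjoint
cycles of lengths $m_1,\ldots,m_t$. In particular, a $(C_m)$-decomposition is a
decomposition into $m$-cycles.

Index the couples by the vertices $v$ of $K_n$, and call the two spouses $v^0$ and
$v^1$. The participants are the vertices of $K_{2n}$, and the edges $v^0v^1$ form
a $1$-factor $I$. A cycle is \emph{$I$-alternating} if every second edge lies in
$I$. The round tables on one night are $t$ vertex-disjoint $I$-alternating cycles
of lengths $2m_1,\ldots,2m_t$, and the $s$ couples that they miss take the tables
of size $2$. A \emph{solution} to $\HOP(2^{\langle s\rangle},2m_1,\ldots,2m_t)$ is
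thus a collection of such nights in which each edge of $K_{2n}-I$ occurs exactly
once.

Let $\ZZ_N^*=\ZZ_N\setminus\{0\}$. For a multiset $D$ of elements of $\ZZ_N^*$,
let $X(D)$ be the multigraph on $\ZZ_N$ with one edge $\{x,x+d\}$ for each
$x\in\ZZ_N$ and each occurrence of $d$ in $D$. We call $d$ a \emph{difference} of
this edge. Replacing an element of $D$ by its negative does not change $X(D)$.
For either parity of $N$, we have
\[
X(\ZZ_N^*)=2K_N,
\]
since $\{x,y\}$ arises once from $y-x$ and once from $x-y$. If we choose one
difference for each edge of a walk in $\ZZ_N$ and obtain the multiset $D$, then
the $N$ translates of the walk decompose $X(D)$. Translates are always counted
with multiplicity.

\section{Previous tools and results}\label{sec:prev}

Our proof does not depend on any result in this section, but it borrows several
ideas.

The passage from $K_{2n}$ to $4K_n$ by contracting $I$ is due to Lepine and
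\v{S}ajna \cite{LS}, and was extended to $s>0$ in \cite{A1}. In these papers and
in \cite{A2}, the edges of $4K_n$ carry colours and orientations that record which
spouses they join, and consecutive edges of a cycle must be compatible.

The existence of $(C_m)$-decompositions of $\lambda K_n$ was settled for
$\lambda=1$ by Alspach and Gavlas \cite{AG} and \v{S}ajna \cite{S}, for
$\lambda=2$ by Alspach, Gavlas, \v{S}ajna, and Verrall \cite{AGSV}, and for all
$\lambda$ by Bryant, Horsley, Maenhaut, and Smith \cite{BHMS}. Central and
peripheral starter cycles, zigzag paths, and starters through several fixed
vertices all come from the line of work \cite{AG,S,AGSV}. Our starters are
variants of those used there and in \cite[Lemma 5.3 and Section 7]{A2}. For $m=3$
we use the classical recursions $h\to2h+1$ and $h\to2h+4$ for triple systems (see
\cite{CR}). Splitting vertices one at a time, as we do in Section~\ref{sec:lift},
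is in the spirit of Hilton's detachment method \cite{H}.

\section{Proof strategy and overview}\label{sec:plan}

The first step, Theorem~\ref{thm:lift}, shows that the compatibility condition on
colours and orientations is no restriction: it can be met by \emph{every} cycle
decomposition of $4K_n$. To our knowledge this is new, and it holds for any number
of round tables.

The second step, Theorem~\ref{thm:dec}, decomposes $4K_n$ into $m$-cycles. Its
statement is the case $\lambda=4$ of the theorem in \cite{BHMS}, so a reader
willing to quote that paper can skip Section~\ref{sec:dec}. We prove it directly,
because multiplicity $4$ permits a short argument. We take the vertex set to be
$\ZZ_N\cup H$ and treat $H$ by induction. \emph{Peripheral} cycles, which avoid
$H$, use up a prescribed number of differences. \emph{Central} cycles, which meet
$H$, absorb the remaining differences, whichever they happen to be.

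\section{Lifting a cycle decomposition of $4K_n$}\label{sec:lift}

\begin{lem}\label{lem:label}
Let $\D$ be a decomposition of $4K_n$ into cycles. Then each edge $e$ can be given
a label $\varphi(e,v)\in\{0,1\}$ at each of its ends $v$ so that the following
hold.
\begin{description}
\item[(L1)] If a cycle of $\D$ passes through $v$, then its two edges at $v$ have
different labels at $v$.
\item[(L2)] For $u\ne v$, the four edges $e$ joining $u$ and $v$ have four
different label pairs $(\varphi(e,u),\varphi(e,v))$.
\end{description}
\end{lem}

\begin{proof}
We process the vertices one at a time, assigning all labels at $v$ when we reach
$v$. We maintain the property that, at each processed vertex, every class of four
parallel edges has two labels $0$ and two labels $1$.

Let $v$ be the next vertex, and let $E_v$ be the set of edges at $v$. Define two
perfect matchings on the set $E_v$.
\begin{itemize}
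\item $M_1$ pairs two edges when they belong to the same cycle of $\D$.
\item $M_2$ splits the four edges joining $v$ to each other vertex $u$ into two
pairs. If $u$ has been processed, we pair the edges that have the same label at
$u$. Otherwise we pair them arbitrarily.
\end{itemize}
The union of two perfect matchings consists of even cycles, possibly of length
$2$, and so is bipartite. Hence we can label the members of $E_v$ at $v$ with $0$
and $1$ so that every pair in $M_1$ or $M_2$ receives both labels.

The pairs in $M_1$ give (L1) at $v$. The pairs in $M_2$ give two labels of each
kind in every parallel class at $v$. Finally, if $u$ was processed before $v$,
then two edges joining $u$ and $v$ that agree at $u$ are paired in $M_2$, so they
differ at $v$. This gives (L2).
\end{proof}

\begin{theo}\label{thm:lift}
Let $s\ge0$ and $m_1,\ldots,m_t\ge2$, and put $n=s+m_1+\cdots+m_t$. Then
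$\HOP(2^{\langle s\rangle},2m_1,\ldots,2m_t)$ is solvable if and only if $4K_n$
has a $(C_{m_1},\ldots,C_{m_t})$-decomposition.
\end{theo}

\begin{proof}
Contracting the edges of $I$ turns $K_{2n}$ into $4K_n$, and turns disjoint
$I$-alternating cycles into disjoint cycles of half their lengths. Thus a solution
yields a decomposition.

Conversely, given a decomposition, apply Lemma~\ref{lem:label} to the collection
of all its cycles. For each edge $e$ with ends $u$ and $v$, put
\[
\hat e=u^{\varphi(e,u)}\,v^{\varphi(e,v)}.
\]
By (L2), the map $e\mapsto\hat e$ is a bijection from $E(4K_n)$ to $E(K_{2n}-I)$.
By (L1), if a cycle $C$ passes through $v$, then one of its two edges at $v$ lifts
to an edge at $v^0$ and the other to an edge at $v^1$. The edges $\hat e$ for
$e\in E(C)$, together with the edges $v^0v^1$ for $v\in V(C)$, therefore form one
$I$-alternating cycle twice as long as $C$. Disjoint cycles have disjoint lifts.
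So each subgraph in the decomposition lifts to a night, and these nights contain
each edge of $K_{2n}-I$ exactly once.
\end{proof}

\section{$(C_m)$-decompositions of $4K_n$}\label{sec:dec}

\subsection{Central cycles}

Here $H$ is a set of $h$ vertices disjoint from $\ZZ_N$, and $K_{N,h}$ is the
complete bipartite graph with parts $\ZZ_N$ and $H$. Translations of $\ZZ_N$ fix
$H$ pointwise.

\begin{lem}\label{lem:central}
Let $m\ge3$ and $N\ge m-1$, and let $D$ be a subset of $\ZZ_N^*$. Suppose that
$|D|+2h=km$ for an integer $k$ with $k\le h\le k\lfloor m/2\rfloor$. Then
$X(D)\oplus2K_{N,h}$ has a $(C_m)$-decomposition.
\end{lem}

\begin{proof}
Partition $H$ into $k$ nonempty parts of size at most $\lfloor m/2\rfloor$. Since
$|D|=km-2h$, we can distribute the elements of $D$ among the parts so that a part
of size $j$ receives $w=m-2j$ of them.

Consider a part $\{\infty_1,\ldots,\infty_j\}$, and write its differences as
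integers $0<d_1<\cdots<d_w<N$. Put $x_0=0$ and $x_i=x_{i-1}+(-1)^{i-1}d_i$ for
$1\le i\le w$. Then
\[
\cdots<x_4<x_2<x_0<x_1<x_3<\cdots,
\]
and if $w>0$, the extreme terms differ by $d_w<N$. Hence $x_0,\ldots,x_w$ are
distinct in $\ZZ_N$. As $w+j=m-j\le N$, we can choose $j-1$ further distinct
vertices $y_1,\ldots,y_{j-1}\in\ZZ_N$. Now
\[
x_0\ x_1\ \ldots\ x_w\ \infty_1\ y_1\ \infty_2\ \ldots\ y_{j-1}\ \infty_j\ x_0
\]
is an $m$-cycle. Its $N$ translates cover $X(\{d_1,\ldots,d_w\})$ once, and cover
each edge between $\ZZ_N$ and $\{\infty_1,\ldots,\infty_j\}$ twice. The translates
for all $k$ parts form the required decomposition.
\end{proof}

\subsection{Peripheral cycles}

\begin{lem}\label{lem:peripheral}
Let $m\ge3$ and $0\le r<m$, where $m\mid2r(r-1)$, and let $N=um+r-1$ for an
integer $u\ge1$. Then there is a multiset $R$ of $2r$ elements of $\ZZ_N^*$, none
occurring more than twice, such that $X(R)$ has a $(C_m)$-decomposition.
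\end{lem}

\begin{proof}
If $r=0$, take $R=\emptyset$. If $r=1$, take $R=\{u,u\}$, noting that $X(\{u\})$
is a disjoint union of $m$-cycles. Now assume $r\ge2$. Put $g=\gcd(m,r-1)$, and
write
\[
m=ag,\qquad r-1=bg,\qquad N=\ell g,\qquad c=\lfloor a/2\rfloor .
\]
Then $a\ge2$, $b\ge1$, and $\ell\ge a+b$. Since $a\mid 2rb$ and $\gcd(a,b)=1$, the
number $F=2r/a$ is an integer. Since $r<m$, we have $F<2g$.

For $0\le j<F$, define a walk $P_j=v_0v_1\ldots v_a$ in $\ZZ_N$ by $v_a=\ell$ and,
for $0\le i<a$,
\[
v_i=\begin{cases}-i/2&\text{if $i$ is even},\\
(i+1)/2+j\ell&\text{if $i$ is odd},\end{cases}
\]
except that for odd $a$ we take $v_{a-2}=c+\lfloor j/2\rfloor\ell$ and
$v_{a-1}=-c+j\ell$. Modulo $\ell$, the vertices $v_0,\ldots,v_{a-1}$ are the first
$a$ terms of $0,1,-1,2,-2,\ldots$, which are distinct because $a<\ell$. Also
$v_a=v_0+\ell$. Hence, for each $x\in\{0,\ldots,\ell-1\}$, the $g$ translates of
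$P_j$ by $x,x+\ell,\ldots,x+(g-1)\ell$ join up into one cycle of length $ag=m$.

Let $R$ be the multiset of differences of the $Fa=2r$ edges of
$P_0,\ldots,P_{F-1}$. We have just shown that $X(R)$ has a $(C_m)$-decomposition,
whichever sign is chosen for each difference. It remains to choose the signs so
that no element occurs three times.

The $i$th edge of $P_j$ has difference $i+f_i(j)\ell$ for $1\le i<a$, and the last
edge has difference $c+f_a(j)\ell$, where
\[
(f_1(j),\ldots,f_a(j))=\begin{cases}
(j,\ldots,j,\ j-1)&\text{if $a$ is even},\\
(j,\ldots,j,\ \lfloor j/2\rfloor,\ -\lceil j/2\rceil,\ 1-j)&\text{if $a$ is odd}.
\end{cases}
\]
For $1\le i\le a$, let $R_i$ be the multiset of these differences for the $i$th
edges of the $F$ walks. As $j$ runs from $0$ to $2g-1$, each $f_i(j)$ takes every
value modulo $g$ exactly twice. Since $F<2g$, no element occurs more than twice in
any one $R_i$. Modulo $\ell$, the elements of $R_1,\ldots,R_{a-1},R_a$ are
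congruent to $1,\ldots,a-1,c$, respectively. So they are all nonzero, and only
$R_c$ and $R_a$ can have an element in common.

\smallskip\noindent\textbf{Case 1:} $\ell\ge a+c$. Replace $R_a$ by $-R_a$. Its
elements are now congruent modulo $\ell$ to $\ell-c\in\{a,\ldots,\ell-1\}$, so it
is disjoint from every other $R_i$.

\smallskip\noindent\textbf{Case 2:} $\ell<a+c$. Then $1\le b<c$, so $a\ge4$ and
\[
2r=2bg+2\le(a-2)g+2\le ag.
\]
Thus $F\le g$. If $a$ is odd, then $a\ge5$ and $c\le a-3$. For either parity of
$a$, we therefore have $f_c(j)=j$ and $f_a(j)=\pm(j-1)$. Both functions are
injective modulo $g$ on $0\le j<F$. So neither $R_c$ nor $R_a$ has a repeated
element, and together they contain no element more than twice.
\end{proof}

\subsection{The induction}

\begin{theo}\label{thm:dec}
If $2\le m\le n$ and $m\mid2n(n-1)$, then $4K_n$ has a $(C_m)$-decomposition.
\end{theo}

\begin{proof}
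For $m=2$, pair up parallel edges. Fix $m\ge3$ and use induction on $n$, noting
that $4K_0$ and $4K_1$ have the empty decomposition. In each case below we choose
$h<n$, put $N=n-h$, and take the vertex set to be $\ZZ_N\cup H$ with $|H|=h$, so
that
\[
4K_n=4K_h\oplus4K_N\oplus4K_{N,h}.
\]

\noindent\textbf{Case 1:} $m\ge4$. Write $n=qm+r$ with $q\ge1$ and $0\le r<m$, so
that $m\mid2r(r-1)$. Put
\[
p=\lfloor q/2\rfloor,\qquad h=pm+1,\qquad N=(q-p)m+r-1,\qquad k=q+p.
\]
Since $m\mid h-1$, either $h=1$ or the induction hypothesis applies to $4K_h$.

As $q-p\ge1$, Lemma~\ref{lem:peripheral} provides a multiset $R$ of size $2r$ such
that $X(R)$ has a $(C_m)$-decomposition. Remove $R$ from two copies of $\ZZ_N^*$.
List what remains with equal elements adjacent, and deal the list alternately into
$D_1$ and $D_2$. No element occurs more than twice in the list, so $D_1$ and $D_2$
are sets. Each has size $N-1-r=(q-p)m-2$, and
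\[
4K_N\oplus4K_{N,h}
=X(R)\oplus\bigl(X(D_1)\oplus2K_{N,h}\bigr)\oplus\bigl(X(D_2)\oplus2K_{N,h}\bigr).
\]
We check that Lemma~\ref{lem:central} applies to the last two terms. We have
$N\ge m-1$, $|D_i|+2h=km$, and $k\le3p+1\le h$. The inequality
$h\le k\lfloor m/2\rfloor$ is clear if $p=0$, when $h=k=1$. If $p\ge1$, it follows
from $k\ge3p$ and $3\lfloor m/2\rfloor\ge m+1$, which give
$k\lfloor m/2\rfloor\ge p(m+1)\ge h$.

\smallskip\noindent\textbf{Case 2:} $m=3$. If $n$ is odd, put $h=(n-1)/2$ and
$D=\ZZ_N^*$; here $N=h+1\ge2$. If $n$ is even, put $h=(n-4)/2$ and
$D=\ZZ_N^*\setminus\{1,2,3\}$; here $N=h+4$, and the translates of the triangle
with vertices $0,1,3$ decompose $X(\{1,2,3\})$. Either way $|D|=h$, so
Lemma~\ref{lem:central} with $k=h$ decomposes $X(D)\oplus2K_{N,h}$ into triangles.
Taking every triangle twice, we decompose $4K_N\oplus4K_{N,h}$.

Finally, $n\equiv0$ or $1\pmod3$ and $2h\equiv n-1\pmod3$, so $h\equiv0$ or
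$1\pmod3$. Hence either $h\le1$ or the induction hypothesis applies to $4K_h$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We now combine the two steps.

\mainresult*

\begin{proof}
By Theorem~\ref{thm:lift}, a solution exists if and only if $4K_n$ decomposes into
$m$-cycles. Since $4K_n$ has $2n(n-1)$ edges, this requires $m\mid2n(n-1)$. Since
$2\le m\le n$, Theorem~\ref{thm:dec} shows that the condition is also sufficient.
\end{proof}

\end{document}
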